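\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\mF{\mathcal{F}}

\title{Sequence families of every length with\\ aperiodic correlation of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite fields give large families of sequences with periodic correlation $O(\sqrt N)$, but only at special lengths $N$. The standard bounds for their aperiodic correlation lose an unbounded factor. We construct, for every fixed $k$ and every sufficiently large $N$, families of size $N^k$ whose aperiodic auto- and cross-correlations are $O(k^2\sqrt N)$. This is done in three settings: pairs of binary sequences; single binary sequences, when the receiver uses one common equalizer with frequency response $1+o(1)$ and ignores $o(N)$ symbols; and single sequences with about $\sqrt{\log N}$ phases. The order $\sqrt N$ is optimal in each setting. The construction repeats one spectrally flat block at positions given by a product of two Reed--Solomon words, chosen so that the copies almost tile an interval.
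\end{abstract}

\section{Introduction}
A spread spectrum system needs many sequences of a prescribed length with small mutual correlation. If the users are not synchronized, their interference is governed by the aperiodic correlation \cite{Pur}. A bound on the aperiodic correlation also bounds the periodic and odd correlations, up to a factor of two. For large families of length $N$, the maximum correlation is at least a constant times $\sqrt N$ \cite{Wel,Lev}.

For the periodic correlation this order is attained by many algebraic families, such as those of Gold and Kasami; see \cite{HK}. Their lengths are tied to the sizes of finite fields. Jin, Ma and Xing \cite{JMX} added the length $2^n+1$ by means of cyclotomic function fields. They stressed the need for further lengths, because a good family seldom survives padding or truncation.

Much less is known in the aperiodic case. Completing the character sums gives $O(\sqrt N\log N)$ for the classical families \cite{Sar,SKH}, and random binary families of polynomial size give $O(\sqrt{N\log N})$. Kasugai \cite{Kas} recently obtained $O(\sqrt N)$ for one binary sequence of each length. He also showed that Legendre sequences lose a factor of order at least $\log\log N$, so the loss is not only a defect of the estimates. Incomplete quadratic Gauss sums yield polyphase families of optimal order \cite{ML,LL}, with up to about $N$ members and about $N$ phases. One can also give each user several sequences and add their correlations. Optimal sets of this kind are known when the number of sequences per user is comparable to $N$ \cite{AFZF,WHL}.

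\subsection{Main result and techniques}
Write $C_{u,v}(t)=\sum_n u(n+t)\overline{v(n)}$ for the aperiodic correlation. A triple $(a,b,t)$, consisting of two members of a family and a delay, is \emph{nontrivial} if $a\ne b$ or $t\ne0$.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$ and put $c_k=129(2k+1)^2$. For every sufficiently large $N$ there are families of size $N^k$ and length $N$ of each of the following kinds. The inequalities hold for all nontrivial triples.
\begin{itemize}
\item[\rm(i)] Pairs $(s_a,s'_a)$ of binary sequences with
\[|C_{s_a,s_b}(t)+C_{s'_a,s'_b}(t)|\le c_k\sqrt N.\]
\item[\rm(ii)] Binary sequences $s_a$ and real sequences $w_a$ with $\|w_a-s_a\|^2=o(N)$ and
\[|C_{s_a,w_b}(t)|\le c_k\sqrt N.\]
Here $w_a=h*s_a^\circ$, where $s_a^\circ$ is $s_a$ with $o(N)$ entries set to zero. The real filter $h$ does not depend on $a$, and its frequency response is uniformly $1+o(1)$.
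\item[\rm(iii)] For any integer $m\ge\sqrt{\log N}$, sequences $s_a$ of $m$-th roots of unity with
\[|C_{s_a,s_b}(t)|\le c_k\sqrt N.\]
\end{itemize}
In none of the three statements can $c_k\sqrt N$ be replaced by $o(\sqrt N)$.
\end{theorem}

In (i), the quaternary sequences $(s_a+is_a')/\sqrt2$ have correlations with real part $O(k^2\sqrt N)$. In (ii), the loss in signal-to-noise ratio against the matched filter tends to $0$ dB. To our knowledge, the order $\sqrt N$ was not previously attained in any of these settings by families of size $N^{1+\varepsilon}$, even along special lengths. Table \ref{tab:1} compares the parameters.

\begin{table}[ht]
\centering\small
\caption{Parameters of sequence families}\label{tab:1}
\begin{tabular}{lllll}
\toprule
Family & Length & Size & Symbols & Correlation\\
\midrule
Gold & $2^n-1$, $n$ odd & $N+2$ & binary & periodic, $1+\sqrt{2N+2}$\\
\cite{JMX} & $2^n+1$ & $N-2$ & binary & periodic, $2\sqrt{N-1}$\\
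Random & any & $N^k$ & binary & aperiodic, $O(\sqrt{kN\log N})$\\
\cite{Kas} & any & $1$ & binary & aperiodic, $O(\sqrt N)$\\
Gauss sums & prime & $N$ & $N$ phases & aperiodic, $O(\sqrt N)$\\
\midrule
(i) & any large & $N^k$ & binary pairs & aperiodic, $O(k^2\sqrt N)$\\
(ii) & any large & $N^k$ & binary, equalized & aperiodic, $O(k^2\sqrt N)$\\
(iii) & any large & $N^k$ & $\sqrt{\log N}$ phases & aperiodic, $O(k^2\sqrt N)$\\
\bottomrule
\end{tabular}
\end{table}

One natural case is not settled here: single binary sequences with the plain matched filter $w_a=s_a$. Corollary \ref{cor:cond} reduces it to a statement about one binary sequence. The results are asymptotic, and the constants are much larger than those of the periodic algebraic families.

We count coincidences instead of estimating incomplete character sums. Take a block $u$ of length $L\approx\sqrt N$ with flat spectrum, and a pattern $P_a$ of about $\sqrt N$ pulses $\pm1$. The correlation of $u*P_a$ and $u*P_b$ is then essentially $L\,C_{P_a,P_b}$, so we need patterns with bounded correlation. To get entries of modulus one, however, the copies of $u$ must be disjoint and cover nearly all positions. The pulses must therefore be almost equally spaced, and equal spacing produces many coincidences.

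We meet both requirements by grouping the pulses into trains. Each train is moved by a large amount, and each pulse is moved within its train by a small amount. The two displacements are Reed--Solomon words, so different patterns have few coincidences. A pattern still has many coincidences with some of its own shifts, but these cancel when the signs form a nearly orthogonal matrix. The few uncovered positions are filled at the end.

Reed--Solomon words are a standard source of hopping patterns and optical orthogonal codes \cite{Reed,MZKZ}. The closest earlier idea is the interleaving of cyclic shifts of a sequence with ideal periodic autocorrelation, as in Paterson \cite{Pat} and Gong \cite{Gong}. Suppressing sidelobes by an inverse filter is also classical \cite{AG}. The new ingredient is the two-level pattern, which allows blocks to be translated without cyclic wrapping and without overlap.

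\subsection{Organization of this paper}
Section \ref{sec:2} collects facts on correlation, flat polynomials and the choice of signs. Section \ref{sec:3} constructs the pulse patterns. Section \ref{sec:4} proves Theorem \ref{thm:main} and ends with an algorithm.

\section{Preliminaries}\label{sec:2}
Logarithms are natural. Asymptotic notation refers to $N\to\infty$ and is uniform over the members of a family. From now on, implied constants may depend on $k$.

\subsection{Sequences and their correlation}
A sequence of length $N$ is a function $\Z\to\mathbb C$ that vanishes outside $[0,N)$. It is binary or unimodular if its $N$ entries are $\pm1$ or have modulus one, respectively. Let $\delta$ be the unit impulse at $0$, let $\|u\|$ be the Euclidean norm, and put $\hat u(\theta)=\sum_nu(n)e^{2\pi in\theta}$. The transform of $C_{u,v}$ is $\hat u\overline{\hat v}$. Hence
\begin{equation}\label{eq:conv}
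C_{u*P,\,v*Q}=C_{u,v}*C_{P,Q}.
\end{equation}
The periodic and odd correlations at a delay $0\le t<N$ are $C_{u,v}(t)\pm C_{u,v}(t-N)$.

The following form of Welch's bound \cite{Wel} proves the last sentence of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:welch}
Fix $K$. For $1\le a\le M$ and $1\le j\le K$, let $s_a^j,w_a^j$ be sequences of length $N$, and put $\Gamma_{ab}=\sum_jC_{s_a^j,w_b^j}$. Suppose that $M\to\infty$ and $\Gamma_{aa}(0)=(1+o(1))KN$. Then the maximum $\vartheta$ of $|\Gamma_{ab}(t)|$ over nontrivial triples is at least $(1-o(1))\sqrt{KN/2}$.
\end{lemma}
\begin{proof}
Let $G$ be the matrix of order $MN$ whose entry at $((a,n),(b,n'))$ is $\Gamma_{ab}(n'-n)$, for $0\le n,n'<N$. Its entries are inner products of vectors in $\mathbb C^{2KN}$, so its rank is at most $2KN$. The inequality $|\operatorname{tr}G|^2\le\operatorname{rank}(G)\sum|G_{ij}|^2$ gives
\[(1-o(1))(MN)^2(KN)^2\le 2KN\bigl(MN(KN)^2+(MN)^2\vartheta^2\bigr).\]
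The first term on the right is negligible because $M\to\infty$.
\end{proof}

\subsection{Complementary pairs and flat polynomials}
The \emph{ripple} of a unimodular sequence $u$ of length $L$ is
\[\eta(u)=\max_\theta\bigl|\,|\hat u(\theta)|^2/L-1\bigr|.\]

\begin{prop}\label{prop:blocks}
The following blocks exist.
\begin{itemize}
\item[\rm(a)] {\rm(Golay \cite{Gol})} If $L$ is a power of two, there are binary sequences $A,B$ of length $L$ with $C_{A,A}+C_{B,B}=2L\delta$. They arise from $A=B=(1)$ by repeating the concatenation $(A,B)\mapsto(A|B,\ A|{-B})$.
\item[\rm(b)] {\rm(OpenAI \cite{OAI})} For each $\varepsilon>0$ and every sufficiently large $L$, some binary sequence of length $L$ has ripple at most $\vareps�$.
\item[\rm(c)] {\rm(Kahane \cite{Kah}; see also \cite{BB})} There is $c>0$ such that, for every sufficiently large $L$, some unimodular sequence of length $L$ has ripple at most $L^{-c}$.
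\end{itemize}
\end{prop}

We also use the Fej\'er--Riesz theorem. A nonnegative trigonometric polynomial of degree less than $L$ equals $|\hat q|^2$ for some sequence $q$ of length $L$. If the polynomial has real coefficients, $q$ can be taken real.

\subsection{Random signs and discrepancy}
For a random variable $Z$, write $\|Z\|_r=(\mathbb E|Z|^r)^{1/r}$.

\begin{lemma}\label{lem:bonami}
Consider $N^{O(1)}$ complex polynomials $Z$, each of degree at most four in independent uniform signs. For some values of the signs, all of them satisfy $|Z|\le O(\log^2N)\|Z\|_2$.
\end{lemma}
\begin{proof}
We may treat real and imaginary parts separately. Bonami's inequality \cite{Bon} gives $\|Z\|_r\le(r-1)^2\|Z\|_2$ for $r\ge2$. Thus $\Pr[|Z|>er^2\|Z\|_2]\le e^{-r}$. Take $r$ to be a large multiple of $\log N$ and use the union bound.
\end{proof}

\begin{lemma}\label{lem:bana}
Let $z_n$ be finitely many vectors of norm at most one in a Euclidean space, and let $a_1,\dots,a_R$ be vectors in that space. There are signs $r_n$ such that
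\[\Bigl|\Bigl\langle\sum_nr_nz_n,\,a_i\Bigr\rangle\Bigr|\le5\|a_i\|\sqrt{2\log(4R)}\qquad(1\le i\le R).\]
\end{lemma}
\begin{proof}
Banaszczyk \cite{Ban} proved that some signed sum lies in $5\mathcal K$ whenever $\mathcal K$ is a closed convex set of standard Gaussian measure at least $1/2$. Take the intersection of the slabs $|\langle z,a_i\rangle|\le\|a_i\|\sqrt{2\log(4R)}$. The complement of each has measure at most $1/(2R)$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $\mathcal A$ be a finite subset of the unit circle. Let $x_1,\dots,x_M$ be sequences of length $N$ with entries in the convex hull of $\mathcal A$, and suppose that $N-\|x_a\|^2\le V$ for all $a$. Choose the entries $s_a(n)\in\mathcal A$ independently with means $x_a(n)$, and put $\Lambda=\log(16M^2N)$. With probability at least $1/2$, every nontrivial triple satisfies
\[|C_{s_a,s_b}(t)-C_{x_a,x_b}(t)|\le6\sqrt{V\Lambda}+5\Lambda.\]
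\end{lemma}
\begin{proof}
Fix a nontrivial triple. Each term of $C_{s_a,s_b}(t)$ involves two distinct entries, so the mean is $C_{x_a,x_b}(t)$. Reveal the entries one at a time and consider the conditional expectations. An entry occurs in at most two terms. Revealing it therefore changes the expectation by at most twice its deviation from its mean.

The entry $s_a(n)$ has variance $1-|x_a(n)|^2$. So the martingale increments are at most $4$ in modulus, and their conditional variances sum to at most $8V$. By Freedman's inequality \cite{Fre}, the real part and the imaginary part each deviate by $r$ or more with probability at most
\[2\exp\Bigl(-\frac{r^2}{16V+8r/3}\Bigr).\]
For $r=4\sqrt{V\Lambda}+3\Lambda$ this is at most $2e^{-\Lambda}$. There are fewer than $2M^2N$ triples with $|t|<N$, and $\sqrt2\,r\le6\sqrt{V\Lambda}+5\Lambda$.
\end{proof}

\section{Pulse patterns with bounded correlation}\label{sec:3}
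Let $p$ be a prime, and let $d,L$ be integers with $4\le d<p$ and $L\ge p^2$. Put
\[D=L+p,\qquad W=pD+p^2.\]
Let $\mF$ be the set of the $p^{d-2}$ polynomials
\[X^d+a_{d-2}X^{d-2}+\dots+a_1X\in\F_p[X].\]
For $f\in\mF$ and an integer $x\in[0,p)$, we regard $f(x)$ as an integer in $[0,p)$. For $f,g\in\mF$ and integers $|\Delta|,|e|<p$, define
\[S_{f,g}(\Delta,e)=\{x\in[0,p):\ x-\Delta\in[0,p),\ f(x)-g(x-\Delta)=e\}.\]

\begin{lemma}\label{lem:roots}
We have $|S_{f,g}(\Delta,e)|\le d-1$, unless $f=g$ and $\Delta=e=0$.
\end{lemma}
\begin{proof}
The elements of this set are roots of $f(X)-g(X-\Delta)-e\in\F_p[X]$. This polynomial has degree at most $d-1$, and its coefficient of $X^{d-1}$ is $d\Delta$. If it is the zero polynomial, then $\Delta=0$. Its constant term then gives $e=0$, and hence $f=g$.
\end{proof}

The \emph{pulses} of $f$ are the $p^2$ integers
\begin{equation}\label{eq:pulse}
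\pi_f(y,x)=Wy+pf(y)+Dx+f(x),\qquad 0\le y,x<p.
\end{equation}
The interval $[\pi_f(y,x),\pi_f(y,x)+L)$ is a \emph{block interval}. It lies in the \emph{slot}
\[Wy+pf(y)+Dx+[0,D).\]
For fixed $y$ the $p$ slots are consecutive, and they form a \emph{train}. This train lies in the \emph{frame} $Wy+[0,W)$. Consequently the block intervals are disjoint subsets of $[0,pW)$, and any two pulses of $f$ are at least $L$ apart. Only $pW-p^2L=2p^3$ points of $[0,pW)$ remain uncovered.

Call a $p\times p$ sign matrix \emph{admissible} if the inner product of any two distinct rows, and of any two distinct columns, is at most $3$ in absolute value. Let $\chi$ be the Legendre symbol modulo $p$, modified by $\chi(0)=1$. For $t\not\equiv0$ we have
\[\sum_x\chi(x)\chi(x+t)=-1+\chi(t)+\chi(-t),\]
so the matrix $(\chi(x+y))$ is admissible. Negating rows or columns preserves admissibility.

Choose an admissible matrix $H^f$ for each $f\in\mF$. The \emph{pulse pattern} $P_f$ takes the value $H^f_{yx}$ at $\pi_f(y,x)$ and vanishes elsewhere.

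\begin{theorem}\label{thm:pattern}
For every nontrivial triple $(f,g,t)$,
\[|C_{P_f,P_g}(t)|\le\lambda:=8(d-1)^2.\]
\end{theorem}
\begin{proof}
The correlation is the sum of $H^f_{yx}H^g_{y'x'}$ over the solutions of $\pi_f(y,x)-\pi_g(y',x')=t$. The \emph{type} of a solution is the quadruple
\[\Delta=y-y',\quad\Delta'=x-x',\quad e=f(y)-g(y'),\quad e'=f(x)-g(x').\]
It satisfies $t=W\Delta+D\Delta'+pe+e'$, where
\[|D\Delta'+pe+e'|<W,\qquad|pe+e'|<D,\qquad|e'|<p.\]
Thus $\Delta$ has at most two values. Given $\Delta$, the same is true of $\Delta'$. Given both, it is true of $e$, and then $e'$ is determined. So at most eight types occur.

Fix a type that occurs. Its solutions correspond exactly to the pairs
\[(y,x)\in S_{f,g}(\Delta,e)\times S_{f,g}(\Delta',e').\]
If $f\ne g$, or if $\Delta$ and $\Delta'$ are both nonzero, there are at most $(d-1)^2$ such pairs by Lemma \ref{lem:roots}.

Suppose that $f=g$, $\Delta=0$ and $\Delta'\ne0$. Then $e=0$, and $y$ runs over all of $[0,p)$. The contribution of this type is
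\[\sum_{x\in S_{f,f}(\Delta',e')}\ \sum_{y=0}^{p-1}H^f_{y,x}H^f_{y,x-\Delta'}.\]
The inner sum is an inner product of distinct columns. Hence the total is at most $3(d-1)\le(d-1)^2$ in absolute value. The case $f=g$, $\Delta\ne0$, $\Delta'=0$ is the same, with rows in place of columns. Finally, $f=g$ and $\Delta=\Delta'=0$ would force $t=0$.
\end{proof}

For part (ii) we also need to know that few shifted pulses fall into uncovered positions.

\begin{lemma}\label{lem:gaps}
Suppose that $f\ne g$ or $|t|\ge W$. There are at most $12dp$ pulses $\pi$ of $g$ for which $\pi+t$ lies in $[0,pW)$ but in no block interval of $f$.
\end{lemma}
\begin{proof}
The points of $[0,pW)$ outside the trains of $f$ form at most $2p$ intervals, each of length at most $p^2\le L$. Each such interval contains at most one point $\pi+t$.

An uncovered point of the train $y$ is within $p$ of the boundary of a slot. So it can be written as $Wy+pf(y)+Dx+i$, with $0\le x\le p$ and $-p\le i<p$. If this point equals $\pi_g(y',x')+t$, then
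\[t=W\Delta+D\Delta'+pe+e'',\]
where $\Delta=y-y'$, $\Delta'=x-x'$, $e=f(y)-g(y')$ and $-2p<e''<p$.

The point and the pulse lie in the frames $y$ and $y'$, so $|t-W\Delta|<W$. This leaves at most two values of $\Delta$, and it excludes $\Delta=0$ when $f=g$. Since $|pe+e''|<p^2+p\le D$, there are then at most two values of $\Delta'$. Given these, there are at most three values of $e$. By Lemma \ref{lem:roots}, at most $12(d-1)$ values of $y'$ occur, and each accounts for at most $p$ pulses. Adding the first $2p$ gives the bound.
\end{proof}

We now fit the construction to an arbitrary length.

\begin{lemma}\label{lem:par}
Fix $k$, and put $d=4k+3$ and $\ell=\log N$. Let $N$ be sufficiently large, and let $L$ be an integer with $\sqrt N\le L<2\sqrt N$. There is a prime $p>d$ such that $p^2\le L$, $|\mF|\ge N^k$, and
\begin{equation}\label{eq:par}
\tfrac12N^{1/4}\le p\le N^{1/4},\qquad\frac{2N}{\ell^3}\le N-pW\le\frac{3N}{\ell^3},\qquad N-p^2L\le\frac{4N}{\ell^3}.
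\end{equation}
\end{lemma}
\begin{proof}
We have $pW=p^2(L+2p)$. The middle condition in \eqref{eq:par} therefore describes an interval for $p$, located at $(1+o(1))\sqrt{N/L}$, with relative length $(\frac12+o(1))\ell^{-3}$. This interval contains a prime by the prime number theorem with error term $O(xe^{-c\sqrt{\log x}})$.

The first condition follows, as does $p^2\le N/L\le L$. The last follows from $pW-p^2L=2p^3\le2N^{3/4}$. Finally, $|\mF|=p^{4k+1}\ge N^k$.
\end{proof}

\section{Constructions of sequences of length $N$}\label{sec:4}
In each construction we first choose $L$, then take the parameters of Lemma \ref{lem:par}. We keep exactly $N^k$ members of $\mF$ and use them to index the family. Thus $\lambda=32(2k+1)^2$. Unless stated otherwise, $H^f_{yx}=\chi(x+y)$.

\subsection{Pairs of binary sequences}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $L$ be the power of two in $[\sqrt N,2\sqrt N)$, and let $(A,B)$ be a Golay pair of length $L$. Put $x_f=A*P_f$ and $x'_f=B*P_f$. These sequences are $\pm1$ on the block intervals and zero elsewhere. By \eqref{eq:conv},
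\[C_{x_f,x_g}+C_{x'_f,x'_g}=2L\,C_{P_f,P_g}.\]
At a nontrivial triple, Theorem \ref{thm:pattern} bounds this by $4\lambda\sqrt N=128(2k+1)^2\sqrt N$.

Apply Lemma \ref{lem:round} to these $2N^k$ sequences, with $\mathcal A=\{\pm1\}$ and $V=4N/\ell^3$. It replaces the zeros by signs and changes each nontrivial correlation by $O(\sqrt N/\ell)$.
\end{proof}

\subsection{Binary sequences with a common equalizer}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $L=\lceil\sqrt N\rceil$. By Proposition \ref{prop:blocks}(b), there is a binary sequence $u$ of length $L$ with ripple $\eta=o(1)$. We may assume $\eta\le1/2$.

\emph{The equalizer.} Put $\rho=1-|\hat u|^2/L$ and $J=\lceil3\ell\rceil$. Define real sequences $h$ and $v$ by
\[\hat h=1+\rho+\dots+\rho^{J-1},\qquad v=h*u.\]
Then $|\hat h-1|\le2\eta$ and $\|v\|^2\le4L$, and $v$ is supported in $(-JL,JL)$. The transform of $C_{u,v}$ is $L(1-\rho^J)$. Hence $C_{u,v}=L\delta+E$, where every entry of $E$ has modulus at most $L2^{-J}\le LN^{-2}$.

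Translate all pulse patterns to the right by $JL$, which does not change their correlations. Put
\[s_f^\circ=u*P_f,\qquad w_f=h*s_f^\circ=v*P_f.\]
Both are supported in $[0,N)$, because $pW+2JL\le N$. Let $G_f$ be the set of zeros of $s_f^\circ$ in $[0,N)$, so that $|G_f|\le4N/\ell^3$. We shall obtain $s_f$ by placing signs $r_f(n)$ on $G_f$. For any choice of these signs,
\[\|w_f-s_f\|\le2\eta\sqrt N+|G_f|^{1/2}=o(\sqrt N).\]
Moreover $\sum_t|C_{P_f,P_g}(t)|\le p^4\le N$, so \eqref{eq:conv} gives
\begin{equation}\label{eq:split}
C_{s_f,w_g}(t)=L\,C_{P_f,P_g}(t)+O(1)+\sum_{n\in G_f}r_f(n)w_g(n-t).
\end{equation}
By Theorem \ref{thm:pattern}, it suffices to make the last sum $o(\sqrt N)$ for all $g$ and all $|t|<N$. We do this separately for each $f$.

At most $2J$ pulses contribute to any entry of $w_g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
w_g(n)^2\le2J\sum_\pi v(n-\pi)^2,
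\end{equation}
where $\pi$ runs over the pulses of $g$.

\emph{The case $g\ne f$ or $|t|\ge2W$.} If $v(\tau)\ne0$, then $|\tau|<JL\le W$, so Lemma \ref{lem:gaps} applies to the delay $t+\tau$. The part of $G_f$ outside the frames consists of two intervals of total length at most $3N/\ell^3$. Therefore the number of pulses $\pi$ of $g$ with $\pi+t+\tau\in G_f$ is at most
\[12dp+\frac{3N}{L\ell^3}+2=O\Bigl(\frac N{L\ell^3}\Bigr).\]
Together with \eqref{eq:cs}, this yields
\begin{equation}\label{eq:far}
\sum_{n\in G_f}w_g(n-t)^2\le2J\|v\|^2\cdot O\Bigl(\frac N{L\ell^3}\Bigr)=O(N/\ell^2).
\end{equation}

\emph{The case $g=f$ and $|t|<2W$.} Only $O(p)$ pulses lie within $3W$ of a given integer $n$. So \eqref{eq:cs} gives, for every $n$,
\begin{equation}\label{eq:near}
\sum_{|t|<2W}w_f(n-t)^2\le b^2,
\end{equation}
with some $b>0$ that satisfies $b^2=O(JLp)=O(N^{3/4}\ell)$.

\emph{The choice of signs.} For $n\in G_f$, let $\mathbf e_n$ be the corresponding unit vector of $\mathbb R^{G_f}$, and put
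\[z_n=\frac1{\sqrt2}\Bigl(\mathbf e_n,\ \bigl(w_f(n-t)/b\bigr)_{|t|<2W}\Bigr).\]
By \eqref{eq:near}, $\|z_n\|\le1$. The last sum in \eqref{eq:split} equals $\langle\sum_nr_f(n)z_n,\,a\rangle$, where in the two cases we take, respectively,
\[a=\sqrt2\,\bigl((w_g(n-t))_{n\in G_f},\ 0\bigr),\qquad a=\sqrt2\,b\,(0,\ \mathbf e_t).\]
In both cases $\|a\|=O(\sqrt N/\ell)$, by \eqref{eq:far} and the bound on $b$. There are at most $2N^{k+1}$ such vectors. Lemma \ref{lem:bana} provides signs for which all the sums are $O(\sqrt{N/\ell})$. This completes the proof.
\end{proof}

\begin{remark}
Only part (ii) uses the recent preprint \cite{OAI}. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} had earlier found binary sequences of every large length with $\alpha L\le|\hat u|^2\le\beta L$, where $\alpha,\beta>0$ are absolute. With such a block, take $\rho=1-|\hat u|^2/(\beta L)$ and $\hat h=\beta^{-1}\sum_{j<J}\rho^j$, where $J$ is a larger multiple of $\ell$. The same proof gives the correlation bound, with $C_{s_f,w_f}(0)=(1+o(1))N$ and $\|w_f\|^2=O(N)$. The loss in signal-to-noise ratio is then bounded instead of vanishing.
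\end{remark}

\subsection{Polyphase sequences}
With a matched filter the sidelobes of the block remain, and they have two effects. They combine with the sidelobes of the pulse patterns, which we control by random signs. They also combine with the peak $C_{P_f,P_f}(0)=p^2$, which we cancel by a short stretch of filtered noise.

\begin{theorem}\label{thm:flat}
Let $L=\lceil\sqrt N\rceil$, and let $u$ be a unimodular sequence of length $L$ with ripple at most $\ell^{-10}$. For large $N$ there are $N^k$ sequences $x_f$ of length $N$ such that
\[|x_f(n)|\le1,\qquad N-\|x_f\|^2\le4N/\ell^3,\qquad|C_{x_f,x_g}(t)|\le(\lambda+o(1))\sqrt N,\]
where the last bound holds for all nontrivial triples. If $u$ is real, the $x_f$ can be taken real.
\end{theorem}
\begin{proof}
Put $R=C_{u,u}-L\delta$, $N'=\lfloor N/\ell^3\rfloor$ and $\kappa=\ell^{-3}$. We have $|\hat R|\le L\ell^{-10}$ and $p^2L\le N$, so $(p^2/N')|\hat R|\le\kappa^2$. By the Fej\'er--Riesz theorem there is a sequence $q$ of length $L$, real if $u$ is real, with $|\hat q|^2=\kappa^2-(p^2/N')\hat R$. Thus
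\begin{equation}\label{eq:cancel}
p^2R+N'C_{q,q}=N'\kappa^2\delta,\qquad|\hat q|^2\le2\kappa^2.
\end{equation}

Let $H^f_{yx}=\alpha_{f,y}\beta_{f,x}\chi(x+y)$, and let $\xi_f$ be a sequence of signs supported on $[pW,pW+N')$. All the signs $\alpha_{f,y}$, $\beta_{f,x}$ and $\xi_f(n)$ are independent and uniform. Define
\[x_f=u*P_f+q*\xi_f.\]
By \eqref{eq:par}, the two summands have disjoint supports in $[0,N)$, and $N-\|x_f\|^2\le4N/\ell^3$.

Let $\Pi_{fg}$ and $\Xi_{fg}$ denote $C_{P_f,P_g}$ and $C_{\xi_f,\xi_g}$, with the value at $0$ replaced by zero when $f=g$. The removed values are $p^2$ and $N'$. By \eqref{eq:conv} and \eqref{eq:cancel}, every nontrivial triple satisfies
\begin{align}
C_{x_f,x_g}(t)=L\,\Pi_{fg}(t)&+(R*\Pi_{fg})(t)+(C_{q,q}*\Xi_{fg})(t)\notag\\
&+C_{u*P_f,\,q*\xi_g}(t)+C_{q*\xi_f,\,u*P_g}(t).\label{eq:five}
\end{align}
Theorem \ref{thm:pattern} gives $|\Pi_{fg}|\le\lambda$ for every choice of signs. The other four terms are polynomials of degree at most four in the signs. We bound their second moments.

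Write each $\Pi_{fg}(\tau)$ as a multilinear polynomial. A given monomial occurs for at most four values of $\tau$. Indeed, if $f\ne g$, the monomial determines both pulses. If $f=g$, it determines the unordered pair $\{y,y'\}$ or shows that $y=y'$, and likewise for $x,x'$. The formula \eqref{eq:pulse} is a function of $y$ plus a function of $x$, so the delay is determined up to two signs. Orthogonality of monomials and the Cauchy--Schwarz inequality now give
\[\|(R*\Pi_{fg})(t)\|_2^2\le4\sum_\tau|R(t-\tau)|^2\,\|\Pi_{fg}(\tau)\|_2^2\le4\lambda^2L^2\ell^{-20}.\]

Similarly, a monomial occurs in $\Xi_{fg}(\tau)$ for at most two values of $\tau$, and $\|\Xi_{fg}(\tau)\|_2^2\le N'$. Hence
\[\|(C_{q,q}*\Xi_{fg})(t)\|_2^2\le2N'\|C_{q,q}\|^2\le8\kappa^4N.\]

Once the $\alpha$ and $\beta$ are fixed, each of the last two terms of \eqref{eq:five} is a linear form in the signs $\xi$. By Parseval's identity, the squared moduli of its coefficients sum to at most $\max|\hat q|^2\cdot p^2L\le2\kappa^2N$.

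Thus each of the four terms $Z$ has $\|Z\|_2=O(\sqrt N/\ell^3)$. Also $\|(q*\xi_f)(n)\|_2\le\|q\|=O(\ell^{-3})$. By Lemma \ref{lem:bonami}, one choice of signs makes all four terms $O(\sqrt N/\ell)$ for every triple, and makes every entry of every $q*\xi_f$ have modulus $O(1/\ell)$. For large $N$ this choice has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Apply Theorem \ref{thm:flat} to a block from Proposition \ref{prop:blocks}(c). The convex hull of the $m$-th roots of unity contains the disc of radius $\cos(\pi/m)$. So Lemma \ref{lem:round} applies to the sequences $\cos(\pi/m)\,x_f$, with
\[V=N\sin^2(\pi/m)+4N/\ell^3\le(\pi^2+o(1))N/\ell,\qquad\Lambda=(2k+1+o(1))\ell.\]
The resulting nontrivial correlations are at most $(\lambda+6\pi\sqrt{2k+1}+o(1))\sqrt N\le c_k\sqrt N$.
\end{proof}

The same argument isolates what is missing in the remaining binary case.

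\begin{cor}\label{cor:cond}
Assume that for every large $L$ some binary sequence of length $L$ has ripple at most $(\log L)^{-11}$. Then, for every $k$ and every large $N$, there are $N^k$ binary sequences of length $N$ whose nontrivial aperiodic correlations are at most $c_k\sqrt N$ in absolute value.
\end{cor}
\begin{proof}
Theorem \ref{thm:flat} gives real sequences $x_f$. Apply Lemma \ref{lem:round} with $\mathcal A=\{\pm1\}$ and $V=4N/\ell^3$.
\end{proof}

The assumption is Proposition \ref{prop:blocks}(b) with a rate of convergence. The theorem in \cite{OAI} states no rate, and we do not prove one.

\subsection{Algorithm and an example}
The binary pairs are explicit apart from an $O(\log^{-3}N)$ fraction of their entries. For large $N$, the following procedure gives a family as in Theorem \ref{thm:main}(i) with probability at least $1/2$.

\begin{itemize}
\item {\bf Step 1:} Given $N$ and $k$, put $d=4k+3$, and let $L$ be the power of two in $[\sqrt N,2\sqrt N)$.
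\item {\bf Step 2:} Find a prime $p$ that satisfies \eqref{eq:par}, and select $N^k$ polynomials $f\in\mF$.
\item {\bf Step 3:} Build the Golay pair $(A,B)$ of length $L$.
\item {\bf Step 4:} For $0\le y,x<p$ and $0\le j<L$, set
\[s_f(\pi_f(y,x)+j)=\chi(x+y)A(j),\qquad s'_f(\pi_f(y,x)+j)=\chi(x+y)B(j).\]
\item {\bf Step 5:} Fill the remaining positions of $[0,N)$ with independent uniform signs.
\end{itemize}

To illustrate the pulse positions, take $p=7$, $d=4$ and $L=64$, so that $D=71$ and $W=546$. The polynomial $f=X^4+X$ has the values $0,2,4,0,1,0,0$. Its trains begin at
\[0,\ 560,\ 1120,\ 1638,\ 2191,\ 2730,\ 3276.\]
Within each train, the blocks begin at the offsets $0,73,146,213,285,355,426$.

\begin{thebibliography}{99}
\bibitem{AG} M. H. Ackroyd and F. Ghani, Optimum mismatched filters for sidelobe suppression, \emph{IEEE Trans. Aerosp. Electron. Syst.} 9 (1973).
\bibitem{AFZF} A. R. Adhikary, Y. Feng, Z. Zhou and P. Fan, Asymptotically optimal and near-optimal aperiodic quasi-complementary sequence sets based on Florentine rectangles, arXiv:2010.11070.
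\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, Flat Littlewood polynomials exist, \emph{Ann. of Math.} 192 (2020).
\bibitem{Ban} W. Banaszczyk, Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, \emph{Random Structures Algorithms} 12 (1998).
\bibitem{BB} E. Bombieri and J. Bourgain, On Kahane's ultraflat polynomials, \emph{J. Eur. Math. Soc.} 11 (2009).
\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970).
\bibitem{Fre} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{Gol} M. J. E. Golay, Complementary series, \emph{IRE Trans. Inf. Theory} 7 (1961).
\bibitem{Gong} G. Gong, New designs for signal sets with low cross correlation, balance property, and large linear span: GF$(p)$ case, \emph{IEEE Trans. Inf. Theory} 48 (2002).
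\bibitem{HK} T. Helleseth and P. V. Kumar, Sequences with low correlation, in \emph{Handbook of Coding Theory}, Elsevier, 1998.
\bibitem{JMX} L. Jin, L. Ma and C. Xing, Binary sequences with low correlation via cyclotomic function fields, arXiv preprint, July 2021.
\bibitem{Kah} J.-P. Kahane, Sur les polyn\^omes \`a coefficients unimodulaires, \emph{Bull. London Math. Soc.} 12 (1980).
\bibitem{Kas} Y. Kasugai, A square-root bound for the peak sidelobe level of binary sequences, arXiv:2612.28471.
\bibitem{Lev} V. I. Levenshtein, New lower bounds on aperiodic crosscorrelation of binary codes, \emph{IEEE Trans. Inf. Theory} 45 (1999).
\bibitem{LL} H. Liu and Z. Liu, An explicit upper bound of generalized quadratic Gauss sums and its applications for asymptotically optimal aperiodic polyphase sequence design, arXiv:2601.16599.
\bibitem{MZKZ} O. Moreno, Z. Zhang, P. V. Kumar and V. A. Zinoviev, New constructions of optimal cyclically permutable constant weight codes, \emph{IEEE Trans. Inf. Theory} 41 (1995).
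\bibitem{ML} W. H. Mow and S.-Y. R. Li, Aperiodic autocorrelation and crosscorrelation of polyphase sequences, \emph{IEEE Trans. Inf. Theory} 43 (1997).
\bibitem{OAI} OpenAI, Ultraflat real Littlewood polynomials, preprint, October 2026, \texttt{github.com/openai/math}.
\bibitem{Pat} K. G. Paterson, Binary sequence sets with favorable correlations from difference sets and MDS codes, \emph{IEEE Trans. Inf. Theory} 44 (1998).
\bibitem{Pur} M. B. Pursley, Performance evaluation for phase-coded spread-spectrum multiple-access communication, Part I, \emph{IEEE Trans. Commun.} 25 (1977).
\bibitem{Reed} I. S. Reed, $k$th-order near-orthogonal codes, \emph{IEEE Trans. Inf. Theory} 17 (1971).
\bibitem{Sar} D. V. Sarwate, An upper bound on the aperiodic autocorrelation function for a maximal-length sequence, \emph{IEEE Trans. Inf. Theory} 30 (1984).
\bibitem{SKH} A. G. Shanbhag, P. V. Kumar and T. Helleseth, Upper bound for a hybrid sum over Galois rings with applications to aperiodic correlation of some $q$-ary sequences, \emph{IEEE Trans. Inf. Theory} 42 (1996).
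\bibitem{Wel} L. R. Welch, Lower bounds on the maximum cross correlation of signals, \emph{IEEE Trans. Inf. Theory} 20 (1974).
\end{thebibliography}
\end{document}
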